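\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ric}{\operatorname{Ric}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Gradient bounds with a measurable velocity]{Gradient bounds for Kolmogorov type diffusions with a measurable velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

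\begin{abstract}
We consider Brownian motion $B_t$ on a manifold with Ricci curvature bounded below, together with the integral $\int_0^t\sigma(B_s)ds$. Baudoin, Gordina and Mariano proved $L^q$-gradient bounds for this process when $\sigma$ is Lipschitz. We prove dimension-free $L^q$-gradient bounds for every $q>1$ when $\sigma$ is only bounded and measurable, or more generally of bounded mean oscillation. For $q=1$ we show that such bounds fail for every modulus of continuity weaker than Lipschitz.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold with $\Ric\ge K$, let $B_t$ be the Brownian motion generated by $\frac12\Delta$, and let $\sigma:M\to\R^k$. The Kolmogorov type diffusion with velocity $\sigma$ started at $(p,\xi)\in M\times\R^k$ is
\[
\mathbf X_t=\Big(B_t,\ \xi+\int_0^t\sigma(B_s)\,ds\Big),\qquad B_0=p,
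\]
and $P_t$ denotes its semigroup. The case $M=\R$, $\sigma(p)=p$ goes back to A.~N.~Kolmogorov \cite{Kol}. Since no noise acts on $\xi$, the usual Bakry-\'Emery criterion does not apply. Using the coupling by parallel transport, F.~Baudoin, M.~Gordina and P.~Mariano showed in \cite[Theorem 4.8]{BGM} that if $\sigma$ is $C_\sigma$-Lipschitz, then
\begin{equation}\label{e.BGM}
|\nabla_pP_tf|^q\le P_t\big((K_1(t)|\nabla_pf|+K_2(t)|\nabla_\xi f|)^q\big),\qquad q\ge1,
\end{equation}
for $f$ with bounded Hessian. Here $K_1(t)=e^{-Kt/2}$ and $K_2(t)=C_\sigma\int_0^te^{-Ks/2}ds$.

Later work has treated Harnack inequalities and infinite dimensions \cite{BGMel,BGHKM}, other hypoelliptic diffusions by coupling \cite{QZ}, and reverse Poincar\'e inequalities for the kinetic Brownian motion in the plane \cite{ABBF}. To our knowledge the velocity is at least Lipschitz in all of these results. The Euclidean theory of degenerate equations with H\"older coefficients (e.g.\ \cite{WZ,CHM}) also keeps the velocity differentiable in the variable that carries the noise.

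In this paper we ask how much regularity of $\sigma$ such bounds need. For $q>1$ the answer is none. A special case of Theorem \ref{t.main} says that for every bounded Borel map $\sigma$ and every $1<q<\infty$,
\begin{equation}\label{e.intro}
|\nabla_pP_tf|\le e^{-Kt/2}P_t|\nabla_pf|+C\|\sigma\|_\infty\Big(\frac q{q-1}\int_0^te^{-Ks}ds\Big)^{1/2}\big(P_t|\nabla_\xi f|^q\big)^{1/q}.
\end{equation}
The constant $C$ is absolute. In particular it depends neither on $\dim M$ nor on $k$. The full theorem allows the sum of a Lipschitz map and a map of bounded mean oscillation, and it contains \eqref{e.BGM} with the same constants. For $q=1$ the answer is the opposite one. By Theorem \ref{t.counter}, no modulus of continuity weaker than Lipschitz gives a dimension-free $L^1$-bound. Even for $M=\R^2$, such a modulus does not give \eqref{e.BGM} with any finite value of $K_2$.

The closest earlier result is A.~M.~Davie's estimate \cite{Davie}: on $\R^d$, the moments of $\int_0^t\nabla\sigma(B_s)ds$ are controlled by $\|\sigma\|_\infty$. In flat space a bound of the form \eqref{e.intro} follows quickly from it. A.~Shaposhnikov \cite{Sha} reproved the estimate by time reversal, and L.~Wresch \cite{Wre} extended this proof to Ornstein-Uhlenbeck processes in Hilbert space. These arguments rely on explicit Gaussian formulas. On a manifold, $\nabla\sigma$ is paired with the damped parallel transport, which is not adapted to the reversed filtration and whose derivative involves the whole curvature tensor. Our main step is Theorem \ref{t.davie}, a version of Davie's estimate that uses only $\Ric\ge K$. Its proof never differentiates the transport, and conditions it on the endpoint of the path instead. The other ingredients are classical: Bismut's integration by parts, isometric dilations, and the arguments behind the Carleson embedding and John-Nirenberg theorems.

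We begin in Euclidean space, where Section \ref{s.euclid} gives the counterexamples for $q=1$. Section \ref{s.davie} is devoted to the Davie type estimate on manifolds. The gradient bounds are deduced in Section \ref{s.general}, which also discusses their sharpness and iterated diffusions.

\section{Kolmogorov type diffusions in $\R^d\times\R^2$}\label{s.euclid}

Throughout the paper $|\cdot|$ is the Euclidean, Riemannian or Hilbert-Schmidt norm, $\|\cdot\|_n$ is the norm of $L^n(\PP)$, and $C_b^1$ is the class of bounded $C^1$ maps with bounded gradient. If $u$ is not known to be differentiable, then $|\nabla_pu|$ means
\[
|\nabla_pu|(p,\xi)=\limsup_{\tilde p\to p}\frac{|u(p,\xi)-u(\tilde p,\xi)|}{d_M(p,\tilde p)}.
\]

\begin{definition}
A \emph{modulus} is a continuous concave non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. A map $\sigma$ \emph{has modulus} $\omega$ if $|\sigma(p)-\sigma(\tilde p)|\le\omega(d_M(p,\tilde p))$ for all $p,\tilde p$.
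\end{definition}

\subsection{A time-dependent velocity}

The velocity below has two components. The first has slope one across a thin tube around a parabola, and the second detects whether the path has left the tube. The Cameron-Martin formula turns the parabola into a linear potential, a device familiar from Brownian motion above a parabolic barrier (e.g.\ \cite{FS}).

\begin{notation}
Fix a smooth map $S=(S_1,S_2):\R\to\R^2$ and a constant $c_0$ with $|S|,|S'|\le c_0$, such that $S_1(x)=x$ for $|x|\le2$ and
\[
S_2(x)=0\ \text{ for }|x|\le1,\qquad S_2(x)>0\ \text{ for }|x|>1,\qquad S_2(x)\ge1\ \text{ for }|x|\ge2.
\]
Put $S^w(x)=wS(x/w)$ for $w>0$. Fix also $\gamma\in C_0^\infty(\R)$, supported in $[-1,2]$, with $\gamma(s)=s-s^2/2$ on $[0,1]$. Let $\beta$ be a real Brownian motion started at $0$.
\end{notation}

\begin{lemma}\label{l.tube}
For every $w>0$ there exist $R,\varepsilon>0$ and $\phi\in C_0^\infty(\R^2)$ such that the random vectors $\eta^x=\int_0^1S^w(x+\beta_s-R\gamma(s))\,ds$ satisfy
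\[
\E\phi(\eta^\varepsilon)-\E\phi(\eta^0)>\frac12\int_0^\varepsilon\E|\nabla\phi(\eta^x)|\,dx.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Take $\phi\in C_0^\infty(\R^2)$ equal to $e^{R\xi_1}\chi(R\xi_2)$ near the ball $\{|\xi|\le c_0w\}$, which contains every $\eta^x$. The function $u(x)=\E\phi(\eta^x)$ is $C^1$, and $\bar u(x)=\E|\nabla\phi(\eta^x)|$ is continuous. It is therefore enough to show that $u'(0)/\bar u(0)\to1$ as $R\to\infty$.

On $[0,1]$, the law of $\beta-R\gamma$ has density $\exp(-R\int_0^1\beta_sds-R^2/6)$ with respect to that of $\beta$. Set
\[
\zeta=\int_0^1S_2^w(\beta_s)ds,\quad \alpha_i=\int_0^1(S_i^w)'(\beta_s)ds,\quad D_R=\exp\Big(R\int_0^1(S_1^w(\beta_s)-\beta_s)ds\Big).
\]
Then
\begin{align*}
u'(0)&=Re^{-R^2/6}\,\E\big[D_R\,(\chi(R\zeta)\alpha_1+\chi'(R\zeta)\alpha_2)\big],\\
\bar u(0)&=Re^{-R^2/6}\,\E\big[D_R\,(\chi(R\zeta)^2+\chi'(R\zeta)^2)^{1/2}\big].
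\end{align*}
Both integrands vanish unless $R\zeta\le2$. In that case $\beta$ spends time at most $2/(Rw)$ outside $[-2w,2w]$, so
\[
D_R\le\exp\Big(2c_0+\frac2w\sup_{s\le1}|\beta_s|\Big).
\]
This bound is integrable and does not depend on $R$. On the event $\Omega_w=\{\sup_{s\le1}|\beta_s|\le w\}$ both integrands equal $1$. Outside $\Omega_w$ we have $\zeta>0$, so they vanish for large $R$. By dominated convergence, both expectations tend to $\PP(\Omega_w)>0$.
\end{proof}

\subsection{Failure of the $L^1$-bound}

To remove the dependence on time, we let further Brownian coordinates act as a clock.

\begin{theorem}[The Lipschitz modulus is optimal for $q=1$]\label{t.counter}
Let $\omega$ be a modulus with $\omega(r)/r\to\infty$ as $r\to0$.
\begin{enumerate}
\item[(a)] For every $A>0$ there exist $d$, a smooth map $\sigma:\R^d\to\R^2$ with modulus $\omega$ and $|\sigma|\le1$, and a function $f\in C_b^1$ of $\xi$ alone, such that $|\nabla_pP_1f|>A\,P_1|\nabla_\xi f|$ at some point.
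\item[(b)] There is a smooth map $\sigma:\R^2\to\R^2$ with modulus $\omega$ and $|\sigma|\le1$ such that, for every $A>0$ and every $1\le q<\infty$, the inequality
\begin{equation}\label{e.false}
|\nabla_pP_1g|^q\le P_1\big((|\nabla_pg|+A|\nabla_\xi g|)^q\big)
\end{equation}
fails for some $g\in C_0^\infty(\R^2\times\R^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Given $A$, choose $w$ so small that $\omega(w)\le1$ and $\Lambda:=\omega(w)/(6c_0w)\ge2A$. Take $R,\varepsilon,\phi$ from Lemma \ref{l.tube}. Write $p=(x,y)\in\R\times\R^n$ and $p_x=(x,0)$, so that the Brownian motion from $p_x$ is $(x+\beta_s,\beta'_s)$. For a smooth function $\theta:\R^n\to\R$ with $R|\nabla(\gamma\circ\theta)|\le1$, put
\[
\sigma(x,y)=\Lambda S^w\big(x-R\gamma(\theta(y))\big).
\]
This map is bounded by $c_0\Lambda w\le1$ and is $3c_0\Lambda$-Lipschitz. The same is true of its product with any $[0,1]$-valued cutoff whose gradient is at most $1/w$. By concavity $3c_0\Lambda\min(r,w)\le\omega(r)/2$, so all these maps have modulus $\omega/2$. We shall choose $\theta$ and a function $f$ that does not depend on $x$ so that
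\begin{equation}\label{e.violation}
P_1f(p_\varepsilon,0)-P_1f(p_0,0)>A\int_0^\varepsilon P_1|\nabla_\xi f|(p_x,0)\,dx.
\end{equation}

(a) Let $\theta(y)=|y|^2/n$ and $f=\phi(\xi/\Lambda)$. As $n\to\infty$, we have $\sup|\nabla(\gamma\circ\theta)|=O(n^{-1/2})$, and $\theta(\beta'_s)\to s$ in $L^2$ uniformly in $s\le1$. Hence $\int_0^1\sigma(B_s)ds\to\Lambda\eta^x$ in $L^2$. For large $n$, Lemma \ref{l.tube} gives \eqref{e.violation}, which proves (a).

(b) Let $n=1$, $\theta(y)=y/N$ and $f=e^{Ny-N^2/2}\phi(\xi/\Lambda)$. By the Cameron-Martin formula, the exponential factor has the effect of replacing $\theta(\beta'_s)$ by $s+\beta'_s/N$. So Lemma \ref{l.tube} again gives \eqref{e.violation} for large $N$. Fix such an $N$. By dominated convergence we may then replace the exponential factor by a function of $y$ in $C_0^\infty(\R)$.

Now $f$ and its gradient are bounded. Consequently there is a ball $D$ such that \eqref{e.violation} survives any change of $\sigma$ outside $D$: it suffices that the probability of leaving $D$ before time $1$ be small for all starting points $p_x$, $0\le x\le\varepsilon$. Multiply $\sigma$ by a smooth compactly supported cutoff as above which equals $1$ on $D$.

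Carry this out for $A=1,2,\dots$, translate the examples so that the supports of the cutoffs are at mutual distance at least $1$, and add the resulting maps. The sum, again called $\sigma$, is smooth and bounded by $1$. It has modulus $\omega$, since at most two summands contribute to $\sigma(p)-\sigma(\tilde p)$. For every positive integer $A$ it satisfies \eqref{e.violation} for some $f$ and $\varepsilon$, after a translation of coordinates.

Suppose that \eqref{e.false} holds for all $g\in C_0^\infty$. We may assume that $A$ is an integer. Integration along the segment gives
\[
P_1g(p_\varepsilon,0)-P_1g(p_0,0)\le\int_0^\varepsilon\Big(P_1\big((|\nabla_pg|+A|\nabla_\xi g|)^q\big)\Big)^{1/q}(p_x,0)\,dx.
\]
By cutting off, this extends to $g=f+\lambda x$, for which $|\nabla_pg|=(\lambda^2+(\partial_yf)^2)^{1/2}$. As $\lambda\to\infty$ the integrand equals $\lambda+AP_1|\nabla_\xi f|+O(1/\lambda)$ uniformly, while $P_1g=P_1f+\lambda x$. The terms $\lambda\varepsilon$ cancel, and the limit contradicts \eqref{e.violation}.
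\end{proof}

\section{A Davie type estimate on Riemannian manifolds}\label{s.davie}

From now on $M$ is complete and connected with $\Ric\ge K$. The letter $C$ denotes absolute constants which may change from line to line.

\subsection{Damped parallel transport}

Let $Q_\tau=e^{\tau\Delta/2}$. We write $(\F_r)$ for the augmented filtration of the anti-development of $B$, which is a Euclidean Brownian motion, and $\int\langle h_r,dB_r\rangle$ for the It\^o integral of a progressive field $h_r\in T_{B_r}M$. The damped parallel transport $W_{r,s}:T_{B_r}M\to T_{B_s}M$ solves the covariant equation
\[
\frac D{ds}W_{r,s}=-\frac12\Ric\,W_{r,s},\qquad W_{r,r}=\mathrm{Id}.
\]
Its operator norm is at most $e^{-K(s-r)/2}$. We put $W_s=W_{0,s}$.

We use the following standard facts; see \cite[Chapter 2]{Wang}, and also \cite{Bismut,Hsu} and \cite[Section 4.7]{BGL}. For $g\in C_b^1(M)$ and $v\in T_pM$,
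\begin{equation}\label{e.der}
d(Q_\tau g)(v)=\E_p[dg(W_\tau v)],\qquad\text{so that}\qquad|\nabla Q_\tau g|\le e^{-K\tau/2}Q_\tau|\nabla g|.
\end{equation}
If $g$ is bounded and $L$-Lipschitz, then $Q_\tau g$ is $e^{-K\tau/2}L$-Lipschitz. If $g$ is bounded and Borel, then $Q_\tau g$ is smooth for $\tau>0$, the reverse Poincar\'e inequality
\begin{equation}\label{e.rp}
\Big(\int_0^\tau e^{Ks}ds\Big)|\nabla Q_\tau g|^2\le Q_\tau|g|^2-|Q_\tau g|^2
\end{equation}
holds, and It\^o's formula gives, for $a<m$,
\begin{equation}\label{e.ito}
g(B_m)=Q_{m-a}g(B_a)+\int_a^m\langle\nabla Q_{m-r}g(B_r),dB_r\rangle.
\end{equation}
These statements extend to $\R^k$-valued $g$ with the same constants.

\begin{notation}
For a Borel map $\sigma:M\to\R^k$ let
\[
[\sigma]_t=\sup_{0<s\le t}\ \sup_{p\in M}\big(Q_s|\sigma|^2(p)-|Q_s\sigma(p)|^2\big)^{1/2},
\]
with $[\sigma]_t=\infty$ if one of the second moments is infinite. This is a seminorm of BMO type, and $[\sigma]_t\le\|\sigma\|_\infty$. For $\sigma\in C_b^1(M;\R^k)$ and $v\in T_pM$ let
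\[
V_t=V_t^\sigma(v)=\int_0^td\sigma(W_sv)\,ds.
\]
Finally, let $K_3(t)=\big(\int_0^te^{-Ks}ds\big)^{1/2}$.
\end{notation}

\subsection{Martingale estimates}

In this subsection we fix $t>0$ with $|K|t\le1$, so that all exponential factors above are bounded by absolute constants.

In the first two lemmas $0\le a\le b<m\le t$, and $h=(h^1,\dots,h^k)$ is a $k$-tuple of bounded progressive fields along $B$. We put $\Psi=\int_a^b\langle h_r,dB_r\rangle\in\R^k$. The first lemma is a form of Bismut's integration by parts.

\begin{lemma}\label{l.ibp}
Let $\Xi$ be a bounded $\R^k$-valued random variable, measurable with respect to the $\sigma$-field generated by $\F_a$ and $B_m$. Then
\[
|\E\langle\Xi,\Psi\rangle|\le\frac C{\sqrt{m-b}}\,\|\Xi\|_2\,\Big\|\int_a^bW_{r,b}h_r\,dr\Big\|_2.
\]
\end{lemma}

\begin{proof}
Write $\Xi=g(B_m)$, where the bounded Borel map $g$ depends on an $\F_a$-measurable parameter, and condition on $\F_a$. By \eqref{e.ito}, and then by \eqref{e.der} and the Markov property at time $r$,
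\begin{align*}
\E\langle\Xi,\Psi\rangle&=\sum_i\E\int_a^b\langle\nabla Q_{m-r}g^i(B_r),h_r^i\rangle\,dr\\
&=\sum_i\E\Big\langle\nabla Q_{m-b}g^i(B_b),\int_a^bW_{r,b}h_r^i\,dr\Big\rangle.
\end{align*}
By \eqref{e.rp} we have $(m-b)|\nabla Q_{m-b}g|^2(B_b)\le C\,\E[|\Xi|^2\mid\F_b]$. The Cauchy-Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{l.triple}
Let $Z\in C_b^1(M)$ be non-negative, let $\Theta\ge0$ be a bounded random variable, and let $A=\int_a^b|h_r|^2dr$. Then
\[
\big(\E[Z(B_m)\,\Theta\,|\Psi|]\big)^2\le C\,\E\big[\Theta^2\sqrt A\,\big]\ \E\big[\big(Z^2+(b-a)|\nabla Z|^2\big)(B_m)\sqrt A\,\big].
\]
\end{lemma}

\begin{proof}
Inside expectations, $Z$ and $\nabla Z$ are evaluated at $B_m$. For $\varepsilon>0$ and $a\le r\le b$ put
\[
\Psi_r=\int_a^r\langle h_u,dB_u\rangle,\quad A_r=\varepsilon+\int_a^r|h_u|^2du,\quad J=\sup_{a\le r\le b}\E\big[Z^2|\Psi_r|^2A_r^{-1/2}\big]<\infty.
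\]
Since $A_r^{-1/2}$ is non-increasing, It\^o's formula gives
\[
|\Psi_r|^2A_r^{-1/2}\le2\sqrt{A_b}+2L_r,\qquad L_r=\sum_i\int_a^rA_u^{-1/2}\Psi_u^i\langle h_u^i,dB_u\rangle.
\]
Apply \eqref{e.ito} to $g=Z^2$. By \eqref{e.der} we have $|\nabla Q_{m-u}g|(B_u)\le C\,\E[Z|\nabla Z|\mid\F_u]$, and therefore
\begin{align*}
\E[Z^2L_r]&\le C\,\E\int_a^b\big(Z|\Psi_u|A_u^{-1/4}\big)\big(|\nabla Z||h_u|A_u^{-1/4}\big)du\\
&\le C\big((b-a)J\big)^{1/2}\big(\E[|\nabla Z|^2\sqrt{A_b}]\big)^{1/2}.
\end{align*}
It follows that $J\le2\E[Z^2\sqrt{A_b}]+\frac12J+C(b-a)\E[|\nabla Z|^2\sqrt{A_b}]$, and we can absorb $\frac12J$. The left side in the lemma is at most $\E[\Theta^2\sqrt{A_b}]\,J$ by the Cauchy-Schwarz inequality. Now let $\varepsilon\to0$.
\end{proof}

Let $\psi=2\cdot\mathbf 1_{(1,2]}-\mathbf 1_{(2,4]}$, and let $\tau_j=2^{-j}t$ for $j\ge1$. Then
\begin{equation}\label{e.psi}
\int_\R\psi(x)\,dx=0,\qquad\sum_{j\ge1}\psi(x/\tau_j)=1\quad\text{for }0<x\le t,
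\end{equation}
and the sum has exactly two non-zero terms. The next lemma is proved by an isometric dilation in the manner of Sz.-Nagy.

\begin{lemma}\label{l.square}
Along almost every path, every bounded measurable field $H_r\in T_{B_r}M$ satisfies
\[
\sum_{j\ge1}\int_{\tau_j}^t\Big|\frac1{\tau_j}\int_0^{s-\tau_j}\psi\Big(\frac{s-r}{\tau_j}\Big)W_{r,s-\tau_j}H_r\,dr\Big|^2ds\le C\int_0^t|H_r|^2dr.
\]
\end{lemma}

\begin{proof}
Put $\widetilde W_{r,u}=e^{K(u-r)/2}W_{r,u}$ and $\rho_u=(\Ric_{B_u}-K)^{1/2}$, so that
\[
\frac d{du}|\widetilde W_{r,u}x|^2=-|\rho_u\widetilde W_{r,u}x|^2.
\]
Let $\mathcal H$ be the direct sum of $T_{B_t}M$ and the space of square integrable fields along $B|_{[0,t]}$. Then
\[
\iota_rx=\Big(\widetilde W_{r,t}x,\ \big(\mathbf 1_{\{u\ge r\}}\rho_u\widetilde W_{r,u}x\big)_{0\le u\le t}\Big)
\]
defines an isometry of $T_{B_r}M$ into $\mathcal H$. For $r\le b$ we have $\iota_b\widetilde W_{r,b}=\Pi_b\iota_r$, where $\Pi_b$ is the orthogonal projection which sets the second component to zero on $[0,b)$.

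Let $\mathbf h(r)=e^{Kr/2}\iota_rH_r$ for $r\in[0,t]$, and let $\mathbf h=0$ elsewhere. With $b=s-\tau_j$ and $\psi_j=\tau_j^{-1}\psi(\cdot/\tau_j)$, the vector inside the norm in the lemma has length
\[
e^{-Kb/2}\,|\Pi_b(\psi_j*\mathbf h)(s)|_{\mathcal H}\le C\,|(\psi_j*\mathbf h)(s)|_{\mathcal H}.
\]
Since $|\widehat\psi(\lambda)|\le C\min(|\lambda|,|\lambda|^{-1})$, we have $\sum_j|\widehat\psi(\tau_j\lambda)|^2\le C$. The claim follows from Plancherel's theorem in $L^2(\R;\mathcal H)$.
\end{proof}

The last lemma is the martingale form of the Carleson embedding.

\begin{lemma}\label{l.carleson}
Let $(\G_j)_{j\ge j_0}$ be a filtration and let $\kappa_j\ge0$ be adapted to it. If $U_j\ge0$ and $\E[\sum_{i\ge j}U_i\mid\G_j]\le c$ for all $j$, then $\E\sum_j\kappa_jU_j\le c\,\E\sup_j\kappa_j$.
\end{lemma}

\begin{proof}
Let $\kappa_j^*=\max_{i\le j}\kappa_i$ and $\kappa^*_{j_0-1}=0$. Then $\sum_j\kappa_jU_j\le\sum_j(\kappa_j^*-\kappa_{j-1}^*)\sum_{i\ge j}U_i$. Condition the $j$th term on $\G_j$.
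\end{proof}

\subsection{Moment bounds}

The second moment carries the main difficulty.

\begin{proposition}\label{p.L2}
If $|K|t\le1$ and $\sigma\in C_b^1(M;\R^k)$, then $\|V_t^\sigma(v)\|_2\le C\sqrt t\,[\sigma]_t\,|v|$.
\end{proposition}

\begin{proof}
We may assume that $|v|=1$ and $[\sigma]_t\le1$. By \eqref{e.der} and \eqref{e.rp},
\[
|\E V_t|\le\int_0^t|\nabla Q_s\sigma|(p)\,ds\le C\sqrt t.
\]
Let $H$ be a $k$-tuple of bounded progressive fields, extended by zero outside $[0,t]$. Put $G_s=\int_0^s\langle H_r,dB_r\rangle$ and $\|H\|^2=\E\int_0^t|H_r|^2dr$. Since $V_t$ is bounded, the martingale representation theorem and density reduce the proposition to
\begin{equation}\label{e.goal}
|\E\langle V_t,G_t\rangle|\le C\sqrt t\,\|H\|.
\end{equation}

\emph{Step 1: decomposition by scales.} For each pair $(s,j)$ with $\tau:=\tau_j<s\le t$, define
\[
a=\max(s-4\tau,0),\qquad b=s-\tau,\qquad m=s-\tau/2,
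\]
\[
h_r=\psi\Big(\frac{s-r}\tau\Big)H_r,\qquad\Psi=\int_a^b\langle h_r,dB_r\rangle.
\]
We display the dependence on $(s,j)$ only when it is needed, and we abbreviate $\sum_{j\ge1}\int_{\tau_j}^t(\cdots)\,ds$ to $\int(\cdots)\,d\nu$. By \eqref{e.psi}, $G_s=\sum_j\Psi_{s,j}$ in $L^2$. Hence
\begin{equation}\label{e.scales}
|\E\langle V_t,G_t\rangle|=\Big|\int_0^t\E\langle d\sigma(W_sv),G_s\rangle\,ds\Big|\le\int|\E\langle d\sigma(W_sv),\Psi\rangle|\,d\nu.
\end{equation}

For $r\le m$ let $\G_r^m$ be the $\sigma$-field generated by $\F_r$ and $B_m$, and put
\[
Y_r^m=\E[W_mv\mid\G_r^m]\in T_{B_m}M.
\]
The conditional expectation is computed in a Borel orthonormal frame of $TM$. For fixed $m$, this is a martingale in $r$ bounded by $C$. Let $F$ be the differential of $Q_{\tau/2}\sigma$ at $B_m$. We condition first on $\F_m$, using \eqref{e.der}, and then on $\G_b^m$. Since $\Psi$ is $\F_b$-measurable, this gives
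\begin{align*}
\E\langle d\sigma(W_sv),\Psi\rangle&=\E\langle F(W_mv),\Psi\rangle=\E\langle F(Y_b^m),\Psi\rangle\\
&=\E\langle F(Y_a^m),\Psi\rangle+\E\langle F(Y_b^m-Y_a^m),\Psi\rangle=:T_1+T_2.
\end{align*}

\emph{Step 2: a smooth majorant of $F$.} Let
\[
U=\big|Q_{\tau/4}\sigma(B_{s-\tau/4})-Q_{\tau/2}\sigma(B_{s-\tau/2})\big|^2.
\]
For fixed $s$, these are the squares of consecutive increments of the martingale $\E[\sigma(B_s)\mid\F_r]$. Since $[\sigma]_t\le1$,
\begin{equation}\label{e.U}
\E\Big[\sum_{i\ge j}U_{s,i}\Bigm|\F_{s-\tau_j/2}\Big]\le1,\qquad\text{and so}\qquad\int\E U\,d\nu\le t.
\end{equation}
Let $\varphi=|\nabla Q_{3\tau/8}\sigma|$ and $Z=Q_{\tau/8}\varphi$. By \eqref{e.rp} and Jensen's inequality,
\[
Z^2+\tau|\nabla Z|^2\le CQ_{\tau/8}(\varphi^2),\qquad
\tau Q_{\tau/8}(\varphi^2)\le C\big(Q_{\tau/4}|Q_{\tau/4}\sigma|^2-|Q_{\tau/2}\sigma|^2\big).
\]
Together with \eqref{e.der}, this yields
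\begin{equation}\label{e.Z}
|F|\le CZ(B_m),\qquad\tau\big(Z^2+\tau|\nabla Z|^2\big)(B_m)\le C\,\E[U\mid\F_m].
\end{equation}

\emph{Step 3: the term $T_1$.} The variable $F(Y_a^m)$ is bounded and $\G_a^m$-measurable. By Lemma \ref{l.ibp} and \eqref{e.Z},
\[
|T_1|\le C(\E U)^{1/2}\,\Big\|\frac1\tau\int_a^bW_{r,b}h_r\,dr\Big\|_2.
\]
Apply the Cauchy-Schwarz inequality for $\nu$, then \eqref{e.U}, and Lemma \ref{l.square} for each component of $H$. We obtain
\begin{equation}\label{e.T1}
\int|T_1|\,d\nu\le C\sqrt t\,\|H\|.
\end{equation}

\emph{Step 4: the term $T_2$.} Put $\Theta=|Y_b^m-Y_a^m|$ and $\kappa=\big(\tau^{-1}\int_a^b|h_r|^2dr\big)^{1/2}$. Note that $\kappa$ is $\F_b$-measurable and that $b-a\le3\tau$. By Lemma \ref{l.triple} and \eqref{e.Z},
\begin{equation}\label{e.T2}
|T_2|\le C\big(\E[\kappa\Theta^2]\,\E[\kappa U]\big)^{1/2}\le C\,\E[\kappa\Theta^2]+C\,\E[\kappa U].
\end{equation}
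Introduce the maximal function
\[
H^*(x)=\sup_{\ell>0}\Big(\frac1\ell\int_{x-\ell}^x|H_r|^2dr\Big)^{1/2}.
\]
For both $x=s$ and $x=m$ we have $[a,b]\subset[x-4\tau,x]$, so that $\kappa\le4H^*(x)$.

For fixed $s$, Lemma \ref{l.carleson} and \eqref{e.U} give $\sum_j\E[\kappa U]\le4\,\E H^*(s)$.

To treat $\E[\kappa\Theta^2]$, we change variables from $s$ to $m=s-\tau_j/2$ for each $j$, and then fix $m$. The intervals become
\[
[a_j,b_j]=\big[\max(m-\tfrac72\tau_j,0),\ m-\tfrac12\tau_j\big],
\]
and they satisfy $b_j\le a_{j+3}$. Thus the intervals with index $i\ge j+3$ lie to the right of $b_j$, and those in one residue class modulo $3$ do not overlap. Since $Y^m$ is a martingale bounded by $C$, orthogonality of its increments gives
\[
\E\Big[\sum_{i\ge j}\Theta_i^2\Bigm|\G^m_{b_j}\Big]\le C,
\]
where the first three terms are bounded pointwise. Lemma \ref{l.carleson} now gives $\sum_j\E[\kappa\Theta^2]\le C\,\E H^*(m)$.

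By the weak type $(1,1)$ maximal inequality, the set $\{x\in[0,t]:H^*(x)>\lambda\}$ has measure at most $\min\big(t,C\lambda^{-2}\int_0^t|H_r|^2dr\big)$. Integrating in $\lambda$, we conclude from \eqref{e.T2} that
\[
\int|T_2|\,d\nu\le C\,\E\int_0^tH^*(x)\,dx\le C\sqrt t\ \E\Big[\Big(\int_0^t|H_r|^2dr\Big)^{1/2}\Big]\le C\sqrt t\,\|H\|.
\]
With \eqref{e.scales} and \eqref{e.T1}, this proves \eqref{e.goal}.
\end{proof}

Higher moments and longer times follow from the Markov property.

\begin{theorem}[Davie type estimate]\label{t.davie}
For $\sigma\in C_b^1(M;\R^k)$, $v\in TM$, $t>0$ and every real $n\ge1$,
\[
\|V_t^\sigma(v)\|_n\le C\sqrt n\,K_3(t)\,[\sigma]_{t/2}\,|v|.
\]
\end{theorem}

\begin{proof}
We may assume that $|v|=1$, that $[\sigma]_{t/2}\le1$, and that $n\ge2$ is an integer.

Suppose first that $|K|t\le1$. Divide $[0,t]$ into $n$ equal intervals and let $[r,r']$ be one of them. By Proposition \ref{p.L2} and the strong Markov property, every stopping time $T$ with values in $[r,r']$ satisfies
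\[
\E\big[|V_{r'}-V_T|\bigm|\F_T\big]\le c:=C\sqrt{t/n}.
\]
Hence $\E[|V_{T'}-V_T|\mid\F_T]\le2c$ for any two such stopping times $T\le T'$. As in the John-Nirenberg argument, we apply this to the successive times at which the continuous process $|V_\cdot-V_r|$ reaches $0,4c,8c,\dots$. Given that one level is reached by time $r'$, the next is reached with probability at most $\frac12$. Therefore
\[
\PP\big(|V_{r'}-V_r|\ge4cl\bigm|\F_r\big)\le2^{-l},\qquad l=0,1,2,\dots,
\]
and $\E[\exp(|V_{r'}-V_r|/(C_1c))\mid\F_r]\le2$ for an absolute constant $C_1$. Successive conditioning over the $n$ intervals gives $\E\exp(|V_t|/(C_1c))\le2^n$. Thus $\E|V_t|^n\le n!\,(2C_1c)^n$, and
\[
\|V_t\|_n\le C\sqrt{nt}\le C\sqrt n\,K_3(t).
\]

If $|K|t>1$, divide $[0,t]$ into $N=\lceil|K|t\rceil$ intervals of equal length $\delta$, so that $\frac12\le|K|\delta\le1$. The first case, the Markov property and Minkowski's inequality give
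\[
\|V_t\|_n\le C\sqrt{n\delta}\sum_{i=0}^{N-1}e^{-Ki\delta/2}\le C\sqrt{\frac n{|K|}}\,\max(1,e^{-Kt/2})\le C\sqrt n\,K_3(t).\qedhere
\]
\end{proof}

\section{Gradient bounds for a general Kolmogorov diffusion}\label{s.general}

In this section $\sigma:M\to\R^k$ is a Borel map for which $\mathbf X_t$ is defined, that is, $\int_0^t|\sigma(B_s)|ds<\infty$ almost surely for every starting point. This is automatic if $\sigma$ is locally bounded. We write $q'=q/(q-1)$.

\subsection{Riemannian manifolds}

The following theorem is the main result of the paper. The functions $K_1$ and $K_2$ are those of \eqref{e.BGM}.

\begin{theorem}[Bakry-\'Emery type estimate]\label{t.main}
There is an absolute constant $C$ with the following property. Let $M$ be a complete connected Riemannian manifold with $\Ric\ge K$, and let $t>0$. Suppose that $\sigma=\sigma_1+\sigma_2$, where $\sigma_1$ is $C_\sigma$-Lipschitz and $\sigma_2$ is Borel with $[\sigma_2]_t<\infty$. Then for every $f\in C_b^1(M\times\R^k)$ the function $P_tf$ is Lipschitz, and for every $1<q<\infty$,
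\begin{equation}\label{e.main}
\begin{split}
|\nabla_pP_tf|\le{}&P_t\big(K_1(t)|\nabla_pf|+K_2(t)|\nabla_\xi f|\big)\\
&+C\sqrt{q'}\,K_3(t)\,[\sigma_2]_t\,\big(P_t|\nabla_\xi f|^q\big)^{1/q}
\end{split}
\end{equation}
at every point of $M\times\R^k$.
\end{theorem}

\begin{proof}
Denote the right side of \eqref{e.main} by $\mathcal R$. We first show that for every $C^1$ curve $c:[0,1]\to M$,
\begin{equation}\label{e.int}
|P_tf(c(1),\xi)-P_tf(c(0),\xi)|\le\int_0^1\mathcal R(c(u),\xi)\,|\dot c(u)|\,du.
\end{equation}

Assume to begin with that $\sigma_1,\sigma_2\in C_b^1$. Let $\Phi\in C_b^1(M^n)$ and $t_i=it/n$. By \eqref{e.der}, the Markov property and induction on the number of times, $p\mapsto\E_p\Phi(B_{t_1},\dots,B_{t_n})$ is $C^1$ with differential $v\mapsto\sum_i\E_p[d_i\Phi(W_{t_i}v)]$. We apply this to
\[
\Phi(p_1,\dots,p_n)=f\Big(p_n,\ \xi+\frac tn\sum_i\sigma(p_i)\Big),
\]
integrate along $c$, and let $n\to\infty$. By dominated convergence,
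\begin{multline}\label{e.formula}
P_tf(c(1),\xi)-P_tf(c(0),\xi)\\
=\int_0^1\E_{c(u)}\Big[\big\langle\nabla_pf(\mathbf X_t),W_t\dot c(u)\big\rangle+\big\langle\nabla_\xi f(\mathbf X_t),V_t^\sigma(\dot c(u))\big\rangle\Big]du.
\end{multline}
Pathwise, $|W_tv|\le K_1(t)|v|$ and $|V_t^{\sigma_1}(v)|\le K_2(t)|v|$. To the term with $V_t^{\sigma_2}$ we apply H\"older's inequality and Theorem \ref{t.davie} with exponent $q'$. This proves \eqref{e.int}, even with $[\sigma_2]_{t/2}$ in place of $[\sigma_2]_t$.

Next let $\sigma_1$ and $\sigma_2$ be bounded, and replace them by $Q_\varepsilon\sigma_1,Q_\varepsilon\sigma_2\in C_b^1$, where $\varepsilon\le t/2$. The first map is $e^{-K\varepsilon/2}C_\sigma$-Lipschitz. The second satisfies $[Q_\varepsilon\sigma_2]_{t/2}\le[\sigma_2]_t$, because $Q_s|Q_\varepsilon\sigma_2|^2\le Q_{s+\varepsilon}|\sigma_2|^2$. As $\varepsilon\to0$, $Q_\varepsilon\sigma\to\sigma$ boundedly and locally in measure. Since $B_s$ has a density for $s>0$, we get
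\[
\int_0^tQ_\varepsilon\sigma(B_s)\,ds\longrightarrow\int_0^t\sigma(B_s)\,ds\qquad\text{in }L^1(\PP_p)\text{ for every }p.
\]
The functions $f$, $|\nabla_pf|$ and $|\nabla_\xi f|$ are bounded and continuous, so \eqref{e.int} passes to the limit.

In general, compose $\sigma_1$ and $\sigma_2$ with the nearest point projection onto the ball of radius $N$ in $\R^k$. This projection is $1$-Lipschitz, so it increases neither Lipschitz constants nor variances. As $N\to\infty$ the time integrals converge almost surely, and \eqref{e.int} follows.

Since $\mathcal R$ is bounded, \eqref{e.int} shows that $P_tf$ is Lipschitz in $p$. It is clearly Lipschitz in $\xi$. As this holds for all $f\in C_b^1$, the law of $\mathbf X_t$ is weakly continuous in the starting point. Hence $\mathcal R$ is continuous, and \eqref{e.int} along short geodesics gives \eqref{e.main}.
\end{proof}

\begin{remark}[The Lipschitz case]\label{r.growth}
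Suppose that $\sigma_2$ is bounded. Under $\Ric\ge K$, the variable $\sup_{s\le t}d_M(p,B_s)$ has moments of all orders, locally uniformly in $p$. Cutting off therefore extends \eqref{e.int} to every $f\in C^1$ whose gradient has polynomial growth, and $\mathcal R$ remains continuous. So \eqref{e.main} holds for such $f$, and in particular for $f$ with bounded Hessian. Taking $\sigma_2=0$ gives \eqref{e.BGM} for $q=1$, and then for all $q$ by Jensen's inequality.
\end{remark}

\begin{corollary}\label{c.modulus}
Let $\Ric\ge0$ and let $\sigma$ have modulus $\omega$. Then for $f\in C_b^1$, $t>0$ and $1<q<\infty$,
\[
|\nabla_pP_tf|\le P_t|\nabla_pf|+C\sqrt{kq't}\ \omega(\sqrt t)\,\big(P_t|\nabla_\xi f|^q\big)^{1/q}.
\]
\end{corollary}

\begin{proof}
Let $L=\omega(\sqrt t)/\sqrt t$ and $\sigma_1^i(p)=\inf_{\tilde p}\big(\sigma^i(\tilde p)+Ld_M(p,\tilde p)\big)$. Each $\sigma_1^i$ is $L$-Lipschitz, and concavity gives $0\le\sigma^i-\sigma_1^i\le\sup_r(\omega(r)-Lr)\le\omega(\sqrt t)$. Apply Theorem \ref{t.main} with $C_\sigma=\sqrt kL$ and $[\sigma_2]_t\le\sqrt k\,\omega(\sqrt t)$.
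\end{proof}

\begin{remark}[The dependence on $t$ is sharp for $K=0$]
Let $M=\R$, $k=1$ and $f(p,\xi)=\xi$, which is allowed by Remark \ref{r.growth}. Then
\[
\partial_pP_tf(0,\xi)=\int_0^ts^{-1}\,\E_0[\sigma(B_s)B_s]\,ds.
\]
For $\sigma=\operatorname{sign}$ this equals $\sqrt{8t/\pi}$. For $\sigma(p)=\frac12\operatorname{sign}(p)\,\omega(|p|)$, which has modulus $\omega$, it is at least $C^{-1}\sqrt t\,\omega(\sqrt t)$; to see this, keep only $s\ge t/2$ and $|B_s|\ge\sqrt t$. Thus the orders $\sqrt t$ in \eqref{e.intro} and $\sqrt t\,\omega(\sqrt t)$ in Corollary \ref{c.modulus} cannot be improved.
\end{remark}

\begin{remark}[The range of $q$ is sharp]
By Theorem \ref{t.counter}(b), inequality \eqref{e.intro} fails for $q=1$ on $M=\R^2$, whatever the constant in its last term. By Theorem \ref{t.counter}(a), it cannot be repaired by putting a larger dimension-free constant in front of $P_t|\nabla_pf|$. Note also that \eqref{e.main} implies an inequality of the form \eqref{e.BGM}, with a larger $K_2$ and an extra factor $2^{q-1}$ on the right. Theorem \ref{t.counter}(b) shows that this factor cannot be dropped.

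Three finer questions are not settled here. We do not know whether the rate $\sqrt{q'}$ is optimal as $q\to1$, or whether the $L^1$-bound can fail when $k=1$. Nor do we know whether it holds when both constants are allowed to depend on $\dim M$.
\end{remark}

\begin{example}[Occupation times]
Let $\Ric\ge0$, let $E_1,\dots,E_k$ be disjoint Borel subsets of $M$, and let $\sigma=(\mathbf 1_{E_1},\dots,\mathbf 1_{E_k})$. Then $\mathbf X_t$ records $B_t$ together with the time spent in each set, and
\[
|\nabla_pP_tf|\le P_t|\nabla_pf|+C\sqrt{q't}\,\big(P_t|\nabla_\xi f|^q\big)^{1/q}.
\]
The constant does not depend on the manifold, the sets, or their number.
\end{example}

\subsection{Iterated Kolmogorov diffusions}

Consider the process $(B_t,I_1(t),\dots,I_n(t))$, where $I_0(t)=\sigma(B_t)$ and $I_r(t)=\xi_r+\int_0^tI_{r-1}(s)ds$. Let $P_t$ now denote its semigroup. The Lipschitz case was considered in \cite[Theorem 4.13]{BGM}.

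\begin{theorem}
Let $\Ric\ge K$ and $[\sigma]_t<\infty$. For $f\in C_b^1(M\times\R^{kn})$ and $1<q<\infty$,
\[
|\nabla_pP_tf|\le K_1(t)P_t|\nabla_pf|+C\sqrt{q'}\,K_3(t)\,[\sigma]_t\sum_{r=1}^n\frac{t^{r-1}}{(r-1)!}\big(P_t|\nabla_{\xi_r}f|^q\big)^{1/q}.
\]
\end{theorem}

\begin{proof}
Up to a term which depends only on $t,\xi_1,\dots,\xi_r$, we have $I_r(t)=\int_0^t\frac{(t-s)^{r-1}}{(r-1)!}\sigma(B_s)ds$. For $\sigma\in C_b^1$, the proof of \eqref{e.formula} therefore gives the same formula with last term $\sum_r\langle\nabla_{\xi_r}f,V_t^{(r)}\rangle$, where $V^{(1)}=V$ and $V_t^{(r)}=\int_0^tV_s^{(r-1)}ds$. By Minkowski's inequality,
\[
\|V_t^{(r)}\|_{q'}\le\frac{t^{r-1}}{(r-1)!}\sup_{s\le t}\|V_s\|_{q'}.
\]
Now apply Theorem \ref{t.davie}. The approximation and continuity arguments in the proof of Theorem \ref{t.main} apply without change.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBF} M.~Arnaudon, M.~B\'en\'efice, M.~Bonnefont and D.~F\'eral, \emph{Large time behaviour for the semigroup of the kinetic Brownian motion in the plane}, arXiv:2603.17480.

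\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BGHKM} F.~Baudoin, M.~Gordina, D.~Herzog, J.~Kim and T.~Melcher, \emph{Functional inequalities for a family of infinite-dimensional diffusions with degenerate noise}, arXiv:2311.01440.

\bibitem{BGM} F.~Baudoin, M.~Gordina and P.~Mariano, \emph{Gradient bounds for Kolmogorov type diffusions}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{56} (2020); arXiv:1803.01436, whose numbering we follow.

\bibitem{BGMel} F.~Baudoin, M.~Gordina and T.~Melcher, \emph{Quasi-invariance for infinite-dimensional Kolmogorov diffusions}, Potential Anal. \textbf{60} (2024), 807--831.

\bibitem{Bismut} J.-M.~Bismut, \emph{Large deviations and the Malliavin calculus}, Birkh\"auser, 1984.

\bibitem{CHM} P.-E.~Chaudru de Raynal, I.~Honor\'e and S.~Menozzi, \emph{Sharp Schauder estimates for some degenerate Kolmogorov equations}, arXiv:1810.12227.

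\bibitem{Davie} A.~M.~Davie, \emph{Uniqueness of solutions of stochastic differential equations}, Int. Math. Res. Not. (2007), Art. ID rnm124.

\bibitem{FS} P.~L.~Ferrari and H.~Spohn, \emph{Constrained Brownian motion: fluctuations away from circular and parabolic barriers}, Ann. Probab. \textbf{33} (2005), 1302--1325.

\bibitem{Hsu} E.~P.~Hsu, \emph{Stochastic analysis on manifolds}, American Mathematical Society, 2002.

\bibitem{Kol} A.~N.~Kolmogorov, \emph{Zuf\"allige Bewegungen (zur Theorie der Brownschen Bewegung)}, Ann. of Math. \textbf{35} (1934), 116--117.

\bibitem{QZ} B.~Qian and B.~Zhang, \emph{Gradient bounds and Liouville property for a class of hypoelliptic diffusion via coupling}, arXiv:2411.13788.

\bibitem{Sha} A.~Shaposhnikov, \emph{Some remarks on Davie's uniqueness theorem}, arXiv:1401.5455.

\bibitem{Wang} F.-Y.~Wang, \emph{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.

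\bibitem{WZ} F.-Y.~Wang and X.~Zhang, \emph{Degenerate SDE with H\"older-Dini drift and non-Lipschitz noise coefficient}, arXiv:1504.04450.

\bibitem{Wre} L.~Wresch, \emph{An exponential estimate for Hilbert space-valued Ornstein-Uhlenbeck processes}, arXiv:1612.07745.

\end{thebibliography}

\end{document}
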